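# Stability and shear instability of square lattices of optical vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a self-defocusing medium with a local nonlinearity, Kerr or saturable, supports exactly one symmetric stationary square lattice of alternating vortices for each spacing and each propagation constant in an explicit range. Every such lattice is nonlinearly stable against perturbations that repeat from one two-vortex cell to the next. Every such lattice is also unstable, linearly and nonlinearly, against long shear waves along its diagonal. Neither small power nor small vortex cores are assumed.

## I. Introduction

Optical vortices on a bright background move in the phase and intensity gradients of their neighbours. In a lattice with alternating topological charges these gradients balance. In a self-defocusing nonlinear medium (NLM) such a lattice writes a periodic refractive index pattern, whose usefulness depends on whether the balance is stable.

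Alternating arrays were first simulated in a small periodic box [1] and on a finite beam [2]. Dreischuh *et al.* [3] generated square and hexagonal lattices in a saturable NLM. They reported rotation for equal charges and stable propagation for alternating ones. Alternating square arrays have since served as stable building blocks for beam shaping [4]. This evidence covers finite propagation distances and particular parameters.

The analytical results known to us concern neighbouring problems. Solutions with very small vortex cores can be constructed by variational reduction [5]. Exact two-dimensional periodic states are known in suitable external potentials [6,7]. Instability criteria exist for waves that are periodic in one coordinate [8,9]. Abrikosov lattices, which have equal charges and a magnetic field, have been studied under perturbations with the lattice periodicity [10]. For the Euler equations, instability of the Taylor–Green array was recently proved with computer assistance [11]. None of these works decides the stability of a free alternating lattice in an NLM.

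Here we decide it for the square lattice, to our knowledge for the first time. We use the full wave equation and cover the whole family, from a weak four-beam interference pattern to well separated vortex solitons. Within one elementary cell, the stable propagation reported in Ref. [3] holds for unlimited distances. In a sufficiently large lattice it always fails, because one shear modulus is negative.

We use several classical ideas: convexity of the energy in the intensity [12], test functions with prescribed level lines [13], the energy method for stability [14], and the instability mechanism of Jones and Grillakis [15]. The new steps are the signs obtained in Secs. III–V.

## II. General analysis

The envelope obeys
$$
i\frac{\partial E}{\partial z}+\frac12\nabla^2E-f(|E|^2)E=0. \tag{1}
$$
We take $f$ smooth, with $f(0)=0$ and $f'$ of at most polynomial growth. The medium is defocusing, $f'>0$, on an interval $[0,I_*)$ with $I_*\le\infty$. Let $f_*$ be the supremum of $f$ on that interval. This includes the Kerr law and the law $f=I/(1+sI)^\gamma$ of Ref. [3].

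Let $\Delta$ be the vortex spacing and put $E=e^{-i\mu z}\psi$, with $0<\mu<f_*$. Measuring $x,y$ in units of $\Delta/2$ and $z$ in units of $\Delta^2/2$, we obtain
$$
i\psi_z=-\nabla^2\psi-V(|\psi|^2)\psi,\qquad V(I)=\tfrac12\Delta^2[\mu-f(I)]. \tag{2}
$$

A *square lattice* is a stationary solution $u=v+iw$ of Eq. (2), with intensity $\rho=|u|^2<I_*$, such that:

- $v$ is odd in $x$ and even in $y$, while $w$ is even in $x$ and odd in $y$;
- both are even about $x=1$ and about $y=1$;
- both are positive in $C=(0,1)^2$.

Such a field changes sign under the shifts $(2,2)$ and $(2,-2)$. We call any field with this property *co-periodic*. The two shifts span the elementary cell, which contains one vortex of each sign. Let $\mathcal O$ be the set of all translates and constant phase multiples of $u$.

We prove three statements.

**(i) Existence.** A square lattice exists if and only if $\mu>\pi^2/(2\Delta^2)$, and it is unique. Its zeros are the points $(2j,2l)$, with charges $(-1)^{j+l}$.

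**(ii) Stability in the cell.** For every $\epsilon>0$ there is $\delta>0$ such that a co-periodic solution starting within $\delta$ of $\mathcal O$ never leaves the $\epsilon$-neighbourhood of $\mathcal O$. Distances are in $H^1$ of the cell. As usual, solutions are continuous in $H^1$ and conserve the energy (3) below.

**(iii) Instability of the lattice.** Put $\xi=(x+y)/\sqrt2$ and $\eta=(x-y)/\sqrt2$. There are $k_0,c>0$ such that, for $0<|k|<k_0$, the linearized equation has a Bloch mode with wave number $k$ along $\xi$ and a real growth rate $\lambda\ge c|k|$. Moreover, $\mathcal O$ is nonlinearly unstable on the supercell spanned by $(2n,2n)$ and $(2,-2)$, for all sufficiently large $n$.

For the parameters simulated in Ref. [3], namely $s=0.4$, $\gamma=3$ and $\Delta=5$, the admissible range is $\pi^2/50<\mu<10/27$.

From now on we write fields as real two-component vectors, so that multiplication by $i$ becomes $J(v,w)=(-w,v)$. Equation (2) conserves
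$$
\mathcal E[\psi]=\int \tfrac12|\nabla\psi|^2+W(|\psi|^2),\qquad W'=-V/2,\quad W(0)=0. \tag{3}
$$
The linearized equation is $\varphi_z=-JL\varphi$, where
$$
L\varphi=L_0\varphi+g\,(u\cdot\varphi)\,u,\qquad L_0=-\nabla^2-V(\rho),\qquad g=-2V'(\rho).
$$
The associated quadratic form is
$$
Q[\varphi]=\int|\nabla\varphi|^2-V|\varphi|^2+g\,(u\cdot\varphi)^2, \tag{4}
$$
and $Q(\cdot,\cdot)$ denotes its bilinear form. By symmetry, $L$ annihilates $Ju$, $u_x$ and $u_y$.

## III. Stationary lattices and their shape

Define $I_\mu<I_*$ by $f(I_\mu)=\mu$. At a maximum of $\rho$, the identity $\nabla^2\rho=2|\nabla u|^2-2V\rho$ gives $V\ge0$. Every square lattice therefore satisfies
$$
\rho\le I_\mu,\qquad V(\rho)\ge0,\qquad g>0. \tag{5}
$$

We repeatedly use the fact that a positive eigenfunction is the ground state. Suppose that $L_0p=0$, that $p>0$ inside a square, and that $p$ is even or odd across each side. Call the odd sides *nodal*. For every scalar $\phi\in H^1$ that vanishes on the nodal sides,
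$$
\int|\nabla\phi|^2-V\phi^2\ge0, \tag{6}
$$
with equality only for multiples of $p$.

**Existence.** On $C$ we have $\int|\nabla v|^2\ge(\pi^2/4)\int v^2$, and also $\int|\nabla v|^2=\int Vv^2<V(0)\int v^2$. Hence $V(0)>\pi^2/4$ is necessary. This is the threshold in (i).

Conversely, assume $V(0)>\pi^2/4$. Temporarily modify $V$ above $I_\mu$ so that it is strictly decreasing and eventually linear. Minimize $\mathcal E$ on $C$ over fields with $v(0,y)=0$ and $w(x,y)=v(y,x)$. The functional is coercive and weakly lower semicontinuous, so a minimizer exists, and we may take $v\ge0$. It is nonzero, because a small multiple of $v=\sin(\pi x/2)$ has negative energy.

Reflection extends the minimizer to a smooth solution on the plane. The argument for (5) shows that the modification of $V$ plays no role. The maximum principle and Hopf's lemma give $v>0$ for $0<x<2$ and $v_x(0,y)>0$, and likewise for $w$. This determines the zeros and their charges.

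**Uniqueness.** For two lattices $u$ and $\tilde u$, with all integrals over $C$,
$$
\mathcal E[\tilde u]-\mathcal E[u]=\frac12\int\left(|\nabla\tilde u|^2-V(\rho)\tilde\rho\right)+\int\left[W(\tilde\rho)-W(\rho)-W'(\rho)(\tilde\rho-\rho)\right].
$$
The first term is nonnegative by (6). The second is nonnegative because $W$ is strictly convex on $[0,I_\mu]$. Exchanging $u$ and $\tilde u$ shows that both vanish. Thus $\tilde u=(c_1v,c_2w)$ and $\tilde\rho=\rho$. Evaluation on the two axes gives $c_1=c_2=1$. This proves (i).

**A second cell.** Introduce
$$
X=\frac{x+y}2,\quad Y=\frac{x-y}2,\qquad a=\frac{v+w}{\sqrt2},\quad b=\frac{v-w}{\sqrt2},
$$
and let $S$ be the square $0<X,Y<1$. Since $w(x,y)=v(y,x)$, the parities of $a$ across the sides of $S$ are those of $\sin\frac{\pi X}2\cos\frac{\pi Y}2$. The parities of $b$ are those of $\cos\frac{\pi X}2\sin\frac{\pi Y}2$.

Both $a$ and $b$ are positive in $S$. To see this, consider the triangle $T=\{0<y<x<1\}$, where clearly $a>0$. The negative part of $b$ in $T$ vanishes on the diagonal and on $y=0$. Extended by zero to $C$, it gives equality in (6) with $p=w$, so it is zero. Thus $b\ge0$ in $T$.

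The square $S$ consists of four copies of $T$, obtained by reflection in $y=0$ and $x=1$. The first reflection exchanges $a$ and $b$, and the second preserves them. Hence $a,b\ge0$ in $S$, and the maximum principle makes both strictly positive.

Let $(u_1,u_2)$ now stand for either $(v,w)$ on $C$ or $(a,b)$ on $S$. Call $\varphi$ *admissible* if each component $\varphi_j$, in the same frame, vanishes on the nodal sides of $u_j$. Then
$$
Q[\varphi]>0\quad\text{for admissible }\varphi\ne0. \tag{7}
$$
Indeed, (6) gives $Q\ge0$. Equality requires $\varphi=(c_1u_1,c_2u_2)$ and $c_1u_1^2+c_2u_2^2=0$. Since $u_1$ and $u_2$ have different nodal sides, $c_1=c_2=0$.

**Monotonicity.** Let $(p,q)$ be $(v_x,w_x)$ on $C$, or $(a_X,b_X)$ on $S$. In terms of positive and negative parts, write
$$
(p,q)=\varphi'+\varphi,\qquad \varphi'=(p_+,-q_-),\qquad \varphi=(-p_-,q_+).
$$
Positivity of $u_1$ and $u_2$ gives $p\ge0$ on the nodal sides of $u_1$, and $q\le0$ on those of $u_2$. So $\varphi$ is admissible.

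Multiply $L(p,q)=0$ by $\varphi$ and integrate. The boundary terms vanish, because $p$ and $q$ are each even or odd across every side. We find
$$
0=Q[\varphi]+Q(\varphi',\varphi)=Q[\varphi]+\int g\,u_1u_2\,(p_+q_++p_-q_-).
$$
By (7), $\varphi=0$. Together with the reflection symmetries, this yields
$$
\begin{aligned}
&v_x,\,w_y\ge0,\qquad v_y,\,w_x\le0&&\text{in }C,\\
&a_X,\,b_Y\ge0,\qquad a_Y,\,b_X\le0&&\text{in }S.
\end{aligned}\tag{8}
$$

## IV. Stable propagation in the elementary cell

A co-periodic scalar changes sign under $X\to X+2$ and under $Y\to Y+2$. It splits into four parts, labelled $cc$, $cs$, $sc$ and $ss$. The letters indicate the parity of a cosine or a sine of $\pi X/2$ and of $\pi Y/2$. In the frame $(a,b)$, the operator $L$ preserves the following four classes of vectors, each of which can be studied on $S$.

*Class $(sc,cs)$.* These vectors are admissible, so $Q>0$ by (7).

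*Class $(cs,sc)$.* Apply (6) with $p=b$ to the first component and with $p=a$ to the second. This gives $Q\ge0$. Equality requires $\varphi=(c_1b,c_2a)$ with $c_1+c_2=0$, which is the phase mode $Ju$.

*Class $(cc,ss)$.* The components couple only through the term $2gab\,\varphi_1\varphi_2$, and $gab>0$ in $S$. Replacing $\varphi$ by $(|\varphi_1|,-|\varphi_2|)$ therefore cannot increase $Q$. By the Perron–Frobenius argument, the lowest eigenvalue is simple and its eigenvector has strict signs $(+,-)$. The zero mode $u_X$ lies in this class, and by (8) it is not orthogonal to that eigenvector. Hence the lowest eigenvalue is zero, with eigenvector $u_X$.

*Class $(ss,cc)$.* The same argument applies with $u_Y$.

On co-periodic fields we have thus shown that
$$
L\ge0,\qquad \ker L=\operatorname{span}\{Ju,\,u_\xi,\,u_\eta\}. \tag{9}
$$

The spectrum is discrete, and the kernel is the tangent space of the compact manifold $\mathcal O$. After a translation and a phase shift, any field near $\mathcal O$ is $u+\varphi$ with $\varphi\perp\ker L$. Taylor expansion of $\mathcal E$ in $H^1$ then gives
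$$
\mathcal E[\psi]-\mathcal E[u]\ge c_0\operatorname{dist}_{H^1}(\psi,\mathcal O)^2
$$
near $\mathcal O$, for some $c_0>0$. Conservation of $\mathcal E$ and continuity in $z$ prove (ii).

## V. Elasticity of the lattice

Consider a slow shear in which the diagonal rows are displaced along $\eta$ while the field in each cell readjusts by $\chi$. As Sec. VI shows, its energy is proportional to
$$
\mathcal S[\chi]=Q[\chi]-2\int\chi\cdot D+\frac12\int|\nabla u|^2,\qquad D=u_{xx}-u_{yy}. \tag{10}
$$
Throughout this section, area integrals are over $C$. We construct an admissible $\chi$ with $\mathcal S[\chi]<0$.

**The field on the side of the cell.** Put
$$
A(y)=v(1,y),\quad B(y)=w(1,y),\quad \alpha=-A',\quad \beta=B',\quad m=A(1)=B(1).
$$
From (8) we have $v_y\le0$ and $a_y\ge0$ on this side. Also $w_{xx}\ge0$ there, since $w_x\le0$ in $C$ and $w_x(1,y)=0$. Therefore
$$
0\le\alpha\le\beta,\qquad -\beta'=VB+w_{xx}\ge VB\ge0,\qquad B(y)\ge my. \tag{11}
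$$
The last inequality follows from concavity and $B(0)=0$.

By (8), $a$ is largest in $S$ at the point $(x,y)=(1,1)$. Hence in $T$
$$
0\le w\le v\le A(y),\qquad v+w\le2m. \tag{12}
$$
We may thus write $A=m(1+e)$, where $0\le e(y)\le1$.

**Reduction to the side.** Let $h(x,y)=h(y,x)$ be a Lipschitz function that vanishes on both axes. We choose the admissible field
$$
\chi=\tfrac12(hJu-Z),\qquad Z=xu_x-yu_y. \tag{13}
$$
Since $LZ=-2D$, integration by parts gives, for admissible $\varphi$,
$$
Q(Z,\varphi)=-2\int D\cdot\varphi+\Gamma(\varphi),\qquad
\Gamma(\varphi)=\int_{x=1}u_{xx}\cdot\varphi\,dy-\int_{y=1}u_{yy}\cdot\varphi\,dx .
$$
Using this with $\varphi=\chi$ and with $\varphi=Z$ turns (10) into
$$
4\mathcal S=Q[hJu]-2\Gamma(hJu)+P,\qquad P=\Gamma(Z)+2\int D\cdot Z+2\int|\nabla u|^2. \tag{14}
$$

To evaluate $P$, note that $u_x\cdot u_y=0$ on all sides of $C$. Hence
$$
\int x\,u_{xx}\cdot u_x=-\frac12\int|u_x|^2,\qquad
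-\int y\,u_{xx}\cdot u_y=\frac12\int_{y=1}|u_x|^2dx-\frac12\int|u_x|^2 .
$$
Adding the same identities with $x$ and $y$ exchanged gives
$$
\int D\cdot Z=-\int|\nabla u|^2+\int_0^1(\alpha^2+\beta^2)\,dy .
$$
Next, $u_{xx}=-u_{yy}-Vu$ and $\alpha(1)=\beta(1)=0$ give
$$
\Gamma(Z)=-2\int_{x=1}y\,u_{xx}\cdot u_y\,dy=\int_0^1\left[-\alpha^2-\beta^2+2yV(B\beta-A\alpha)\right]dy .
$$
By (11), $2\int_0^1 yVB\beta\le-2\int_0^1 y\beta\beta'=\int_0^1\beta^2$. Since $VA\alpha\ge0$ and $\alpha^2\le\alpha\beta$, we obtain
$$
P\le\int_0^1(2\beta^2+\alpha\beta)\,dy. \tag{15}
$$

For the other two terms in (14), let $F(y)=h(1,y)$. Let $j=u_y\cdot Ju=A\beta+B\alpha$ be the power flow along the side. On $x=1$ we have $u_{xx}\cdot Ju=-j'$, and $F(0)=j(1)=0$. The two sides contribute equally to $\Gamma$. Using also $L_0Ju=0$, we find
$$
Q[hJu]=\int\rho\,|\nabla h|^2,\qquad \Gamma(hJu)=2\int_0^1F'j\,dy. \tag{16}
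$$

**Choice of the phase.** Take $h=F(x^2y)$ in $T$ and extend it symmetrically to $C$. On the level line $x^2y=t$ we have $y\ge t$, so $v\le A(t)$. Then (12) implies
$$
\rho\le A(t)^2+[2m-A(t)]^2=2m^2[1+e(t)^2].
$$
Indeed, $\rho\le2m^2$ if $v\le m$. If $v\ge m$, then $\rho\le v^2+(2m-v)^2$, which increases with $v$.

In the variables $(x,t)$, the geometric weight of this level line is
$$
\int_{t^{1/3}}^1\left(x^2+\frac{4t^2}{x^4}\right)dx=\frac{(1-t)(1+4t)}3\equiv\frac1{\nu(t)} .
$$
Consequently,
$$
\int\rho\,|\nabla h|^2\le4m^2\int_0^1\frac{(1+e^2)F'^2}{\nu}\,dt .
$$
Choose $F(0)=0$ and $F'=\nu j/[2m^2(1+e^2)]$. This derivative is bounded because $j(1)=0$. Equations (14) and (16) now give
$$
4\mathcal S\le P-R,\qquad R=\int_0^1\nu\,\frac{[(1+e)\beta+B\alpha/m]^2}{1+e^2}\,dy. \tag{17}
$$

**The sign.** It remains to show that $R>P$. Since $1+e\ge1+e^2$ and $B\ge my$,
$$
R\ge\int_0^1\nu\left[(1+e)\beta^2+2y\alpha\beta\right]dy .
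$$
We have $e(y)=m^{-1}\int_y^1\alpha$. Both $\nu$ and $\beta$ are nonincreasing on $[0,\frac14]$, so
$$
\int_0^1\nu e\beta^2dy=\frac1m\int_0^1\alpha(y)\int_0^y\nu\beta^2\,dt\,dy
\ge\int_0^{1/4}\nu\alpha\beta\,\frac Bm\,dy\ge\int_0^{1/4}\nu y\,\alpha\beta\,dy .
$$
Combining these bounds with (15) yields
$$
R-P\ge\int_0^1(\nu-2)\beta^2dy+\int_0^{1/4}(3\nu y-1)\alpha\beta\,dy+\int_{1/4}^1(2\nu y-1)\alpha\beta\,dy .
$$

The last integrand is nonnegative, because $2\nu y\ge1$ for $y\ge\frac14$. In the other two terms we use $0\le\alpha\le\beta$ and the identities
$$
\nu-2=\tfrac13\nu(1-2y)(1-4y),\qquad \nu-3+3\nu y=4\nu y^2 .
$$
We also have $\nu\le2$ on $[\frac14,\frac12]$ and $\nu\ge2$ elsewhere. It follows that
$$
R-P\ge\frac23\int_0^{1/4}d(y)\,\beta^2dy-\frac23\int_{1/4}^{1/2}(1-2y)(4y-1)\,\beta^2dy, \tag{18}
$$
where $d(y)=\min\{12y^2,\,(1-2y)(1-4y)\}$.

On $[0,\frac3{20}]$ we have $d=12y^2$, and on $[\frac3{20},\frac14]$ we have $d\ge(1-4y)/2$. Therefore
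$$
\int_0^{1/4}d\,dy\ge\frac{27}{2000}+\frac1{100}=\frac{47}{2000}>\frac1{48}=\int_{1/4}^{1/2}(1-2y)(4y-1)\,dy .
$$
The function $\beta$ is nonnegative, nonincreasing and not identically zero. The right side of (18) is thus strictly positive, and
$$
\mathcal S[\chi]<0 \tag{19}
$$
for every square lattice.

## VI. Growth of shear waves

In a Hamiltonian system, negative energy alone does not imply instability. We must also show that the variable conjugate to the shear has positive energy. For this we use two symmetries of the lattice, a diagonal reflection and a glide:
$$
(\sigma\varphi)(x,y)=(\varphi_2,\varphi_1)(y,x),\qquad (G\varphi)(x,y)=-J\varphi(y+2,x).
$$
Both fix $u$ and commute with $L$ and $\partial_\xi$. On co-periodic fields they are commuting involutions. The glide commutes with $J$, whereas $\sigma$ anticommutes with it.

We now complexify the two-component fields. For a Bloch wave $e^{ikξ}\Phi$ with $\Phi$ co-periodic, $L$ becomes
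$$
L_k=L-2ik\partial_\xi+k^2 .
$$
Let $\mathcal X_\pm$ be the spaces of co-periodic fields with $G\Phi=-\Phi$ and $\sigma\Phi=\pm\Phi$. The self-adjoint operator $L_k$ preserves each of them, and $J$ exchanges them.

**Positive energy on $\mathcal X_+$.** The zero modes $Ju$ and $u_\xi$ are fixed by $G$, while $u_\eta\in\mathcal X_-$. By (9), $L$ is positive definite on $\mathcal X_+$. The same then holds for $L_k$, uniformly for small $k$.

**Negative energy on $\mathcal X_-$.** Extend the field (13) from $C$ to the plane, with the parities of $u$ across the lines where $x$ or $y$ is an integer. The extension is Lipschitz and co-periodic, and $\sigma\chi=-\chi$.

Like $u$, it is fixed by the map $\varphi\mapsto(-\varphi_1,\varphi_2)(x+2,y)$, which equals $\sigma G$. Hence $G\chi=-\chi$ and $\chi\in\mathcal X_-$.

Take $\Phi_k=u_\eta+ik\chi\in\mathcal X_-$. Using $Lu_\eta=0$ and integrating over the elementary cell, we obtain
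$$
\begin{aligned}
\langle\Phi_k,L_k\Phi_k\rangle
&=k^2\left(Q[\chi]-4\int\chi\cdot u_{\xi\eta}+\int|u_\eta|^2\right)+k^4\|\chi\|^2\\
&=8k^2\mathcal S[\chi]+k^4\|\chi\|^2 .
\end{aligned}\tag{20}
$$
Here $u_{\xi\eta}=D/2$, the cell has area 8, and $u_x\cdot u_y$ has zero mean. By (19), this expression is negative for small $k\ne0$.

**The growing mode.** On $\mathcal X_-$, the operator $M=JL_kJ^{-1}$ is positive definite. Consider the lowest eigenvalue of $L_k+\tau M^{-1}$ on $\mathcal X_-$. It is continuous in $\tau$ and negative at $\tau=0$.

It is positive for large $\tau$. This is because $\langle\Phi,M^{-1}\Phi\rangle$ is comparable to $\|\Phi\|_{H^{-1}}^2$, and $\|\Phi\|^2\le\|\Phi\|_{H^1}\|\Phi\|_{H^{-1}}$. The eigenvalue therefore vanishes at some $\tau=\lambda^2$ with $\lambda>0$. Let $\Phi_-$ be a corresponding unit eigenvector.

Set $\Phi_+=-\lambda^{-1}JL_k\Phi_-$. Since $JL_kJ=-M$ and $ML_k\Phi_-=-\lambda^2\Phi_-$,
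$$
-JL_k(\Phi_-+\Phi_+)=\lambda(\Phi_-+\Phi_+). \tag{21}
$$
The real and imaginary parts of $e^{\lambda z+ik\xi}(\Phi_-+\Phi_+)$ thus solve the linearized equation. Testing $L_k+\lambda^2M^{-1}\ge0$ on $\Phi_k$ gives
$$
\lambda^2\ge-\frac{\langle\Phi_k,L_k\Phi_k\rangle}{\langle\Phi_k,M^{-1}\Phi_k\rangle}\ge c^2k^2 ,
$$
because $M^{-1}$ is uniformly bounded. This proves the linear part of (iii).

The mode is indeed a shear wave. Since $\langle\Phi_-,L_k\Phi_-\rangle<0$, Eq. (9) forces $\Phi_-$ to approach the span of $u_\eta$ as $k\to0$. Then $\lambda\to0$, and $\Phi_+=\lambda JM^{-1}\Phi_-\to0$. To leading order, the diagonal rows slide past each other.

The linear instability also affects localized disturbances. Multiplying the Bloch wave by ever wider smooth envelopes gives approximate eigenvectors, so $\lambda$ belongs to the spectrum of $-JL$ on $L^2(\mathbb R^2)$.

**Nonlinear instability.** Consider fields that change sign under the shift $(2,-2)$ and acquire the factor $(-1)^n$ under $(2n,2n)$. For large $n$, this class contains the growing mode with $k=\pi/(\sqrt2\,n)$. On this supercell $L$ has discrete spectrum, with finitely many nonpositive eigenvalues.

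We apply the trichotomy theorem of Lin and Zeng [16]. For such an $L$, it splits the linear flow into finite-dimensional exponentially growing and decaying parts and a part with at most polynomial growth. The splitting holds in the energy space $H^1$ and in the domain $H^3$ of the generator.

The nonlinearity in Eq. (2) is a smooth map on $H^3$. The unstable manifold theorem for semilinear equations with such a splitting [17] then gives a nonstationary solution $\psi(z)$, $z\le0$, that tends exponentially to $u$ in $H^3$ as $z\to-\infty$.

All points of $\mathcal O$ are stationary, so $\psi(0)\notin\mathcal O$. The input fields $\psi(-z_0)$ come arbitrarily close to $u$ as $z_0\to\infty$. Yet each of them evolves into $\psi(0)$, at a fixed positive distance from $\mathcal O$. This completes the proof of (iii).

## VII. Conclusion

An alternating square lattice of optical vortices is an exact stationary state of any local self-defocusing medium, and it writes an index grating that does not change along the beam. At every power in the defocusing range, it is stable over unlimited distances against co-periodic perturbations. At every such power it is also unstable to long diagonal shear waves, and saturation does not remove this instability.

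The result is compatible with the finite-distance observations of Ref. [3], but it shows that they cannot be extrapolated to arbitrarily large lattices and distances. We have not determined the maximal growth rate or the smallest unstable supercell. Hexagonal lattices, finite background beams and nonlocal responses are not covered by the proof.
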